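\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{Ex}{Example}
\def\R{\mathbb R}
\def\cB{\mathcal B}
\def\l{\lambda}
\def\e{\varepsilon}

\begin{document}

\title{Superpolynomial lower bounds for bifurcations of limit cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how many times limit cycles can be born and die along a straight line in the space of planar polynomial vector fields of degree $n$. The main result is an explicit lower bound $n^{(2-o(1))\log_2n}$ for this number, so that no upper bound polynomial in the degree exists. The growth is superpolynomial already for Li\'enard equations arbitrarily close to a conservative one.

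As a corollary, the bifurcation diagrams of limit cycles cannot be described in any sharply o-minimal structure with bounded format and polynomial degree. For a piecewise linear model of the return map we prove an upper bound with the same growth as our construction.
\end{abstract}

\maketitle

\section{Limit cycles in pencils of vector fields and Smale's 13th problem}

\subsection{Pencils and their limit cycles}
Let $H(n)$ be the supremum of the number of limit cycles of planar polynomial vector fields of degree at most $n$. Smale asked whether $H(n)$ is bounded by a power of $n$ \cite[Problem 13]{Sm}. Behind this question lies the expectation that limit cycles, though transcendental, obey estimates of B\'ezout type. An estimate of this type should bound both the number of cycles of one field and the number of times they bifurcate along a line in the space of fields. We are concerned with the second number.

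A \emph{pencil} of degree $n$ is a family
\[
X_\l=X+\l Y,\qquad \l\in[0,1],
\]
where $X,Y$ are real polynomial vector fields on the plane of degree at most $n$. Let $\Sigma$ be an open line segment transversal to all $X_\l$. A compact segment $\sigma\subset\Sigma$ is a \emph{test segment} if the first return map $P_\l\colon\sigma\to\Sigma$ is defined for all $\l$ and never fixes an endpoint of $\sigma$. By analyticity, every fixed point of $P_\l$ is then isolated and corresponds to a limit cycle. The set
\begin{equation}\label{E}
E=\{\l\in[0,1]\colon\text{some limit cycle of $X_\l$ crosses }\sigma\}
\end{equation}
is compact and subanalytic, so it has finitely many connected components.

No cycle can enter or leave through the ends of $\sigma$, and simple fixed points persist. Hence at each boundary point of $E$ in $(0,1)$ all the cycles crossing $\sigma$ are multiple, and they disappear by merging with each other.

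\begin{Def}
The \emph{counting function} $\cB(n)$ is the supremum of the number of connected components of $E$, over all pencils of degree $n$ and all their test segments.
\end{Def}

\subsection{The first approximation}
In the first order of perturbation theory the question becomes linear.

\begin{Ex}
For the pencil $\ddot x+\e(f_0+\l f_1)(x)\,\dot x+x=0$ with $\deg f_i<n$, the principal term of the displacement at the energy $h$ is $\e h\,(I_0(h)+\l I_1(h))$. Here $I_0,I_1$ are polynomials of degree less than $n/2$. If they are coprime and not both constant, a multiple root occurs only at a zero of $I_0I_1'-I_0'I_1$. This happens for fewer than $n$ values of $\l$.
\end{Ex}

For other Hamiltonians $I_0,I_1$ are Abelian integrals and satisfy Fuchsian systems. Explicit bounds for zeros of solutions of such systems were obtained by Binyamini and Yakovenko \cite{BY}. Uniform bounds for Abelian integrals followed in \cite{BNY}.

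For the full nonlinear problem, finiteness of $H(n)$ has been announced in \cite{OAI}, with no estimate. The published lower bounds known to us are all polynomial. They include $H(n)\ge cn^{2.22}$, by Liu, Qin and Sun \cite{LQS}, and $H(n)\ge\lfloor n/12\rfloor^4$, by Lundberg \cite{Lu}.

\subsection{Superpolynomial bounds}
Our main result is that $\cB(n)$ grows faster than any polynomial. For $q\ge1$ put
\begin{equation}\label{nq}
n_q=(q+2)2^{q+1}+7,\qquad N_q=2^{q(q+1)/2}.
\end{equation}

\begin{Thm}\label{main}
If $m^2>n_q$, then $\cB(3m)\ge N_q/2$. Consequently
\begin{equation}\label{mainbd}
\cB(n)\ge n^{(2-o(1))\log_2n}\qquad\text{as }n\to\infty .
\end{equation}
\end{Thm}

The phenomenon occurs already in the Li\'enard systems
\begin{equation}\label{lienard}
\dot x=y,\qquad \dot y=-g(x)-f(x)\,y,\qquad \deg g\le n,\quad\deg f\le n-1,
\end{equation}
and arbitrarily close to an explicit Hamiltonian one.

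\begin{Thm}\label{thm:lienard}
Let $n=n_q$, and let $T$ be the Chebyshev polynomial of degree $(n+1)/2$. Every neighborhood of the equation $\ddot x+T(x)T'(x)=0$ in the space of systems \eqref{lienard} contains a pencil with a test segment for which $E$ has at least
\[
N_q/2=n^{(1/2-o(1))\log_2n}
\]
connected components.
\end{Thm}

\begin{Rem}
The components are detected by strict inequalities. Both lower bounds therefore hold on nonempty open sets of pencils.
\end{Rem}

\begin{Rem}
These theorems do not decide Smale's question about $H(n)$ itself, since the cycles we construct exist for different values of $\l$. They refute the corresponding polynomial bound for one-parameter families.
\end{Rem}

\subsection{An application to tame geometry}
Sharply o-minimal structures were introduced by Binyamini and Novikov \cite{BN} as a framework for polynomial estimates of transcendental sets. Every set definable in such a structure has a format $F$ and a degree $D$. The projection to a coordinate axis of a planar set of format $F$ and degree $D$ has at most $P_F(D)$ connected components, where $P_F$ is a polynomial depending only on $F$.

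The set $E$ is the projection of the \emph{bifurcation diagram}
\[
\{(\xi,\l)\in\sigma\times[0,1]\colon P_\l(\xi)=\xi\}.
\]
Thus Theorem~\ref{thm:lienard} has the following immediate consequence.

\begin{Cor}
There is no sharply o-minimal structure in which the bifurcation diagrams of all pencils of degree $n$ are definable with format independent of $n$ and degree polynomial in $n$. The same is true for pencils of Li\'enard systems.\qed
\end{Cor}

\subsection{The method and its sources}
Near a polycycle, the return map is approximately a composition of power functions and translations. We build such a composition recursively. At each step the oscillation in $\l$ is multiplied by an \emph{arbitrary} number $K$, while the length is only doubled and then increased by $K+1$. We then realize the composition by a pencil whose degree is linear in its length.

Several ingredients come from earlier work.
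\begin{itemize}
\item Compositions of translated powers appear as limits of return maps in \cite{DR}. Unfoldings of hyperbolic polycycles are studied in \cite{BGS}, among many other places.
\item The closest paper is \cite{LQS}. There power flows are conjugated by previously constructed compositions, and the result is realized near a polycycle. The gain at each step is comparable with the increase in length, which leads to a fixed power of the degree.
\item Attaching a mirror copy of the previous stage is the device by which Carstensen \cite{Ca} and Mulmuley and Shah \cite{MS} proved superpolynomial bounds for parametric shortest paths. The halving argument in \S\ref{sec:model} is modeled on Gusfield's upper bound for that problem. See \cite{GR} for an account of both.
\item The shear that lowers the degree in \S\ref{sec:shear} is taken from \cite{Lu}.
\end{itemize}

\section{On the nature of the quasipolynomial growth}\label{sec:model}

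The construction of \S\ref{sec:words} produces $\ell^{(1/2-o(1))\log_2\ell}$ components from a composition of $\ell$ increasing maps. In this section we show that, for piecewise linear maps, monotonicity alone forbids faster growth. The section is not used in the proofs of the theorems.

\subsection{A piecewise linear model}
A \emph{broken map} is a continuous function $\phi_\l(z)$ of $(z,\l)\in\R^2$ which, on each side of some line $z=a+b\l$, is affine in $(z,\l)$ and strictly increasing in $z$. Its inverse with respect to $z$ is again a broken map.

\begin{Prop}
Let $W_\l$ be a composition of $\ell$ broken maps. The set of $\l$ for which $W_\l$ has a fixed point in a given segment $[\alpha,\beta]$ has at most $\ell^{(1/2+o(1))\log_2\ell}$ connected components.
\end{Prop}

\subsection{Proof of the upper bound}
Call a \emph{node} of a continuous piecewise linear function any boundary point of its zero set. A function with $p$ break points has at most $2p+1$ nodes.

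Let $c(\ell)$ be the maximal number of nodes of
\begin{equation}\label{nodes}
\l\mapsto W_\l(\gamma(\l))-\widetilde\gamma(\l),
\end{equation}
over all affine functions $\gamma,\widetilde\gamma$ and all compositions of at most $\ell$ broken maps. Clearly $c(1)\le3$.

Applying one more broken map to a function of $\l$ creates new break points only at the nodes of its difference with the break line. Hence $W_\l(\gamma(\l))$ has at most $\ell\,c(\ell)$ break points.

If $W$ has length at most $2h$, write $W=V\circ U$ with $U,V$ of length at most $h$. The function \eqref{nodes} has the same zeros as $U_\l(\gamma(\l))-V^{-1}_\l(\widetilde\gamma(\l))$, which has at most $2h\,c(h)$ break points. Therefore $c(2h)\le5h\,c(h)$, and
\[
c(2^q)\le3\cdot5^q\cdot2^{q(q-1)/2}.
\]

For fixed $\l$, the function $W_\l(z)-z$ can break only at the $\ell$ points $z_i(\l)$ whose images lie on the successive break lines. Whether it vanishes on $[\alpha,\beta]$ is decided by its signs at $\alpha,\beta,z_1,\dots,z_\ell$ and by the signs of $z_i-\alpha$ and $z_i-\beta$. By monotonicity, each of these $3\ell+2$ signs is determined by the sign of a function \eqref{nodes}. For the sign at $z_i$ one uses a cyclic permutation of the composition. So the set in question has at most $(3\ell+2)c(\ell)+1$ components.\qed

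\section{From oscillating families to words of controlled length}\label{sec:words}

\subsection{Words}
A \emph{letter} with exponent $r>0$ is a family of maps
\begin{equation}\label{letter}
S_{r,b}(\xi)=\bigl(\xi^r+b(\l)\bigr)^{1/r},\qquad b(\l)=b'+b''\l .
\end{equation}
It is defined where $\xi>0$ and $\xi^r+b(\l)>0$, and its inverse is the letter $S_{r,-b}$. A \emph{word} $W_\l$ of length $\ell$ is a composition of $\ell$ letters. On its domain a word is analytic in $(\xi,\l)$ and satisfies $\partial_\xi W_\l>0$.

A word is \emph{admissible} if it is defined on a neighborhood of $\{1\}\times[0,1]$ in the $(\xi,\l)$-plane. We fix $\theta\in(0,\frac14)$, and all exponents in this section belong to $(1-\theta,1+\theta)$. The lengths we obtain will not depend on $\theta$.

We say that a function of $\l$ \emph{changes sign $N$ times} if it takes nonzero values of alternating signs at some points $\l_0<\dots<\l_N$ of $[0,1]$.

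Given a sum $\psi(\xi)=\sum_{j=0}^Kc_j\xi^{1-r_j}$, consider the word
\[
B^\psi_\delta=S_{r_K,\delta r_Kc_K}\circ\dots\circ S_{r_0,\delta r_0c_0}.
\]
It has length $K+1$ and does not depend on $\l$. Uniformly on compact subsets of $(0,\infty)$,
\begin{equation}\label{B}
B^\psi_\delta(\xi)=\xi+\delta\psi(\xi)+O(\delta^2),\qquad\delta\to0.
\end{equation}

If the $r_j$ are distinct, then any $K$ distinct positive numbers are zeros of some nonzero sum $\psi$, by linear algebra. By Descartes' rule for real exponents, these zeros are simple and $\psi$ has no other positive zeros.

\subsection{Multiplying the oscillation}

\begin{Lem}\label{double}
Let $W_\l$ be an admissible word of length $\ell$ such that $W_\l(1)-1$ changes sign $N$ times. For every $K\ge1$ there are admissible words $\widetilde W_{\l,\delta}$ of length $2\ell+K+1$, defined for all small $\delta>0$, such that
\begin{equation}\label{G}
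\widetilde W_{\l,\delta}(\xi)=\xi+\delta\,G(\xi,\l)+O(\delta^2)
\end{equation}
uniformly on a neighborhood of $\{1\}\times[0,1]$. The function $G$ is continuous, and $G(1,\l)$ changes sign $KN$ times.
\end{Lem}

\begin{proof}
Let $\l_0<\dots<\l_N$ be the points of alternation, and put $a=\min_j|W_{\l_j}(1)-1|>0$. Choose a sum $\psi$ of $K+1$ terms whose positive zeros are $K$ simple zeros in $(1-a,1+a)$. Define
\[
\widetilde W_{\l,\delta}=W_\l^{-1}\circ B^\psi_\delta\circ W_\l .
\]
This word has length $2\ell+K+1$. By compactness and \eqref{B}, for small $\delta$ it is admissible and satisfies \eqref{G} with
\[
G(\xi,\l)=\frac{\psi(W_\l(\xi))}{\partial_\xi W_\l(\xi)} .
\]
The denominator is positive.

As $\l$ runs from $\l_{j-1}$ to $\l_j$, the point $W_\l(1)$ moves continuously from one side of the interval $(1-a,1+a)$ to the other. Consider the first moments at which it reaches the midpoints between consecutive zeros of $\psi$. Together with $\l_{j-1}$ and $\l_j$, they form $K+1$ increasing values of $\l$ at which $\psi(W_\l(1))$ has alternating signs. Joining these sequences for $j=1,\dots,N$ gives $KN$ sign changes.
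\end{proof}

\begin{Rem}
For fixed $\l$, the word $\widetilde W_{\l,\delta}$ is merely conjugate to $B^\psi_\delta$. The gain comes from the fact that $W_\l(1)$ need not be monotone in $\l$. A single copy of $B^\psi_\delta$ then serves all $N$ oscillations at once.
\end{Rem}

\subsection{Births and deaths of fixed points}

\begin{Def}\label{alt}
A continuous family of real functions $V_\l$, $\l\in[0,1]$, on a compact segment $J$ is \emph{$N$-alternating} if
\begin{enumerate}
\item $V_\l(\xi)>\xi$ at both endpoints of $J$, for all $\l$;
\item the function $\l\mapsto\min_{\xi\in J}(V_\l(\xi)-\xi)$ changes sign $N$ times.
\end{enumerate}
\end{Def}

This property survives small uniform perturbations and increasing changes of the coordinate. By (1), $V_\l$ has a fixed point when the minimum in (2) is negative, and it has none when the minimum is positive. So the set of $\l$ for which $V_\l$ has a fixed point has at least $N/2$ connected components.

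\begin{Lem}\label{word}
For every $q\ge1$ there is a word of length $(q+2)2^q+2$ that is defined and $N_q$-alternating on a segment $J$ centered at $1$.
\end{Lem}

\begin{proof}
Start with the letter $\xi\mapsto\xi+\l-\frac12$, whose displacement at $1$ changes sign once. Apply Lemma~\ref{double} successively with $K=2,4,\dots,2^q$. At each step except the last, fix $\delta$ so small that $\widetilde W_{\l,\delta}(1)-1$ has the sign of $G(1,\l)$ at all points of alternation. The lengths satisfy
\[
\ell_0=1,\qquad\ell_j=2\ell_{j-1}+2^j+1,
\]
so $\ell_q=(q+2)2^q-1$.

The last step gives an expansion \eqref{G} on $J\times[0,1]$, for some segment $J$ centered at $1$. In it $G(1,\l)$ alternates in sign at points $\l_0<\dots<\l_N$, where $N=2\cdot4\cdots2^q=N_q$.

Put $\chi(\xi)=\xi^{\theta/2}+\xi^{-\theta/2}-2$. This function vanishes at $1$ and is positive elsewhere. For a large constant $M$, the function $M\chi(\xi)+G(\xi,\l)$ has the following properties.
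\begin{itemize}
\item It is positive at the endpoints of $J$, for all $\l$.
\item It is positive on all of $J\times\{\l_j\}$ when $G(1,\l_j)>0$.
\item It is negative at $(1,\l_j)$ when $G(1,\l_j)<0$.
\end{itemize}
The word
\[
V_\l=B_\delta^{M\chi}\circ\widetilde W_{\l,\delta}=\xi+\delta(M\chi+G)+O(\delta^2)
\]
has length $\ell_q+3$, and it is $N_q$-alternating for small $\delta>0$.
\end{proof}

\section{Limit cycles near a Hamiltonian polycycle}

We now realize any word of length $\ell$, with exponents close to $1$, as a limit of return maps of Li\'enard pencils of degree $2\ell+3$.

\subsection{Passage near a saddle}
The \emph{ratio} of a hyperbolic saddle with eigenvalues $\nu_-<0<\nu_+$ is $\rho=-\nu_-/\nu_+$. The next lemma is classical. We include a proof because uniformity in the parameters is essential.

Consider a smooth family of planar fields with a hyperbolic saddle, depending on a small parameter $\mu$. Take transversals to a stable and an unstable separatrix. Give them coordinates, smooth in $\mu$, that vanish on the separatrices and are positive on the side of the hyperbolic sector between them.

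\begin{Lem}\label{dulac}
The correspondence map between the transversals has the form
\[
D_\mu(\xi)=\xi^{\rho(\mu)}\bigl(A(\mu)+o(1)\bigr),\qquad\xi\to0^+,
\]
uniformly for $\mu$ near $0$, where $A$ is continuous and positive.
\end{Lem}

\begin{proof}
Straighten the separatrices by a change of coordinates smooth in $\mu$, divide the field by a positive function, and rescale. On the unit square the system becomes
\[
\dot u=u,\qquad\dot v=-v\,(\rho+h(u,v)),\qquad h(0,0)=0,\quad|h|\le\rho/2 .
\]
The regular transitions between the given transversals and the sides of the square have the form $\xi\mapsto c(\mu)\xi(1+O(\xi))$ with $c>0$. It thus suffices to treat the passage from $(\xi,1)$ to $(1,D)$.

This passage takes time $\tau=-\ln\xi$, and
\[
\ln D=\rho\ln\xi-\int_0^\tau h\,dt .
\]
Along the orbit $uv\le\xi^{\min(1,\rho/2)}$, so $\int_0^\tau uv\,dt\to0$. Moreover $h=h(u,0)+h(0,v)+O(uv)$, and
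\[
h(u,0)\,dt=h(u,0)\frac{du}u,\qquad
h(0,v)\,dt=-\frac{h(0,v)}{\rho+h(0,v)}\,\frac{dv}v+O(uv)\,dt .
\]
Since $D\le\xi^{\rho/2}$, the integral $\int_0^\tau h\,dt$ converges uniformly in $\mu$ to
\[
\int_0^1h(u,0)\frac{du}u+\int_0^1\frac{h(0,v)}{\rho+h(0,v)}\frac{dv}v .
\]
This limit is continuous in $\mu$.
\end{proof}

\subsection{Unfolding the Chebyshev polycycle}
Fix $k\ge2$. Let $T$ be the Chebyshev polynomial of degree $k+1$, with critical points $a_1<\dots<a_k$, and put $a_0=-1$, $a_{k+1}=1$. Consider the family
\begin{equation}\label{family}
\dot x=y,\qquad\dot y=-T(x)T'(x)-p'(x)-f(x)\,y,
\end{equation}
where $\deg f\le2k$, $\deg p\le k$ and $p(0)=0$. These are Li\'enard systems of degree $2k+1$, depending affinely on the parameter $\mu=(f,p)\in\R^{3k+1}$.

For $\mu=0$ the system has the Hamiltonian
\[
\mathcal H=\tfrac12\bigl(y^2+T(x)^2-1\bigr).
\]
The level $\mathcal H=0$ consists of the $k$ hyperbolic saddles $(a_j,0)$ and $2k$ connections. We number the connections in the order in which the orbits with small $\mathcal H>0$ follow them:
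\begin{itemize}
\item $\gamma_0=\gamma_{2k}$ is the loop over $[a_0,a_1]$;
\item $\gamma_j$, for $0<j<k$, is the upper arc over $[a_j,a_{j+1}]$;
\item $\gamma_k$ is the loop over $[a_k,a_{k+1}]$;
\item $\gamma_{2k-j}$, for $0<j<k$, is the lower arc over $[a_j,a_{j+1}]$.
\end{itemize}
The $j$th \emph{corner} leads from $\gamma_{j-1}$ to $\gamma_j$. For $1\le j\le k$, the corners $j$ and $2k+1-j$ both lie at the saddle $(a_j,0)$. Denote the ratio at the $j$th corner by $\rho_j(\mu)$, so that $\rho_{2k+1-j}=\rho_j$.

On each $\gamma_j$ choose a point with $y\ne0$ and a short vertical segment $\Sigma_j$ through it, with the coordinate $\mathcal H$. We take $\Sigma_0=\Sigma_{2k}$ on the upper half of $\gamma_0$, at $x=x_0\in(a_0,a_1)$.

For small $\mu$ the connection $\gamma_j$ splits into an unstable and a stable separatrix. They meet $\Sigma_j$ at points $u_j(\mu)$ and $s_j(\mu)$ respectively. Their difference $d_j=u_j-s_j$ is the \emph{gap}. All these functions are smooth in $\mu$.

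\begin{Lem}\label{unfold}
The map
\[
\Psi\colon\mu\mapsto(\rho_1,\dots,\rho_k;\ d_1,\dots,d_{2k};\ s_0)\in\R^{3k+1}
\]
is a local diffeomorphism at $\mu=0$.
\end{Lem}

\begin{proof}
We compute the linear parts at $\mu=0$. The sum of the eigenvalues at a saddle is the value of $-f$ there. Hence $\rho_j-1$ has the linear part $f(a_j)/\omega_j$, where $\omega_j>0$ is the unperturbed unstable eigenvalue.

The function $\mathcal H+p(x)$ has derivative $-f(x)y^2$ along the orbits, and its value at the $j$th saddle is $p(a_j)+O(|\mu|^2)$. Integrate this derivative along the separatrices, and put
\[
J_j=\int_{a_j}^{a_{j+1}}f\sqrt{1-T^2}\,dx,\qquad 0\le j\le k.
\]
Modulo $o(|\mu|)$ we obtain
\begin{align*}
d_j&=p(a_j)-p(a_{j+1})-J_j,&d_{2k-j}&=p(a_{j+1})-p(a_j)-J_j\qquad(0<j<k),\\
d_k&=-2J_k,&d_{2k}&=-2J_0,
\end{align*}
and
\[
s_0=p(a_1)-p(x_0)+\int_{x_0}^{a_1}f\sqrt{1-T^2}\,dx .
\]

Suppose that all these linear parts vanish. Then $f(a_j)=0$ for $1\le j\le k$, and $J_0=\dots=J_k=0$. The second condition gives a zero of $f$ inside each of the $k+1$ intervals $(a_j,a_{j+1})$. So $f$ has $2k+1$ distinct zeros, and $f=0$.

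It follows that $p$ takes the same value at the $k+1$ points $x_0,a_1,\dots,a_k$, whence $p=0$. The differential of $\Psi$ is thus injective, and the dimensions agree.
\end{proof}

\subsection{Realization of words by pencils}

\begin{Lem}\label{realize}
Let $\ell=k-1$, and let $\mathcal U$ be a neighborhood of $\mu=0$. There exists $\theta\in(0,\frac14)$ with the following property.

Let $V_\l=S_{r_\ell,b_\ell}\circ\dots\circ S_{r_1,b_1}$ be a word with exponents in $(1-\theta,1+\theta)$, defined on $J\times[0,1]$ for a compact segment $J\subset(0,\infty)$. Then for all small $\eta>0$ there is a pencil of systems \eqref{family}, contained in $\mathcal U$, whose first return map $P_\l$ on $\Sigma_0$ is defined on $\eta J$ and satisfies
\begin{equation}\label{conv}
\eta^{-1}P_\l(\eta\zeta)\longrightarrow V_\l(\zeta)\qquad\text{as }\eta\to0,
\end{equation}
uniformly on $J\times[0,1]$.
\end{Lem}

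\begin{proof}
\emph{Choice of the ratios.} Define
\[
R_0=R_k=1,\qquad R_j=r_j\quad(0<j<k),\qquad R_{2k-j}=1/R_j\quad(0\le j\le k),
\]
and put $\rho_j^*=R_j/R_{j-1}$. Then $\rho^*_{2k+1-j}=\rho^*_j$, and
\begin{equation}\label{R}
\tfrac34<R_j<\tfrac43\qquad\text{for all }j.
\end{equation}
Put $b_j=0$ for $k\le j\le2k$. With this notation $V_\l$ is the composition of the $2k$ maps
\begin{equation}\label{steps}
\zeta\mapsto\zeta^{\rho_j^*}+b_j(\l),\qquad j=1,\dots,2k.
\end{equation}

Let $\theta$ be small. By Lemma~\ref{unfold} there is a point $\mu^*$ with ratios $\rho_j^*$, zero gaps and $s_0=0$. It lies in the interior of $\mathcal U$, and in a neighborhood of $0$ on which Lemmas~\ref{dulac} and~\ref{unfold} apply. Let $A_j=A_j(\mu^*)$ be the constant of Lemma~\ref{dulac} for the passage from $\Sigma_{j-1}$ to $\Sigma_j$.

\emph{Choice of the constants.} For a real number $\kappa$ put
\[
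C_j=\begin{cases}A_je^{\kappa R_j},&j=k,\ k+1,\\ A_j,&\text{otherwise},\end{cases}
\qquad c_0=1,\qquad c_j=C_j\,c_{j-1}^{\rho_j^*}.
\]
Then
\[
\ln c_{2k}=\sum_{j=1}^{2k}\frac{\ln C_j}{R_j}=2\kappa+\sum_{j=1}^{2k}\frac{\ln A_j}{R_j}.
\]
We fix $\kappa$ so that $c_{2k}=1$.

\emph{Choice of the pencil.} Prescribe the following values of $\Psi$:
\begin{equation}\label{target}
\begin{gathered}
\rho_j=\rho_j^*\quad(j<k),\qquad\rho_k=\rho_k^*\Bigl(1+\frac\kappa{\ln\eta}\Bigr),\\
d_j=c_j\,\eta^{R_j}\,b_j(\l)\quad(1\le j\le2k),\qquad s_0=0 .
\end{gathered}
\end{equation}
As $\l$ runs over $[0,1]$, these values describe a straight segment that tends to $\Psi(\mu^*)$ as $\eta\to0$. By \eqref{R}, its length is $O(\eta^{3/4})$.

Let $\mu(\l)$ be the affine function of $\l$ for which $\Psi(\mu(\l))$ has the prescribed values at $\l=0$ and $\l=1$. This defines the pencil, which lies in $\mathcal U$ for small $\eta$. Since $\Psi$ is a smooth diffeomorphism, the relations \eqref{target} hold for all $\l\in[0,1]$ up to errors $O(\eta^{3/2})$. By \eqref{R}, these errors are $o(\eta^{R_j})$ for every $j$.

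\emph{Passage to the limit.} On $\Sigma_j$ introduce the coordinate $\zeta$ by
\[
\mathcal H=s_j(\mu(\l))+c_j\,\eta^{R_j}\zeta .
\]
In the coordinates $\xi=\mathcal H-s_j$, the passage from $\Sigma_{j-1}$ to $\Sigma_j$ is
\[
\xi\mapsto\xi^{\rho_j}\bigl(A_j+o(1)\bigr)+d_j,
\]
by Lemma~\ref{dulac}. Substitute $\xi=c_{j-1}\eta^{R_{j-1}}\zeta$, with $\zeta$ in a compact subset of $(0,\infty)$. Then $\ln\xi/\ln\eta\to R_{j-1}$.

The errors $O(\eta^{3/2})$ in the ratios change $\xi^{\rho_j}$ by a factor tending to $1$. At the corners $j=k$ and $j=k+1$, the term $\kappa/\ln\eta$ contributes a factor tending to $e^{\kappa\rho_j^*R_{j-1}}=e^{\kappa R_j}$. Therefore, for every $j$,
\[
\xi^{\rho_j}\bigl(A_j+o(1)\bigr)+d_j
=c_j\,\eta^{R_j}\bigl(\zeta^{\rho_j^*}+b_j(\l)+o(1)\bigr).
\]
In the coordinates $\zeta$, the $j$th passage thus converges uniformly to the $j$th map \eqref{steps}.

Since $V_\l$ is defined on $J\times[0,1]$, the successive images of $J$ under the maps \eqref{steps} stay in compact subsets of $(0,\infty)$. So for small $\eta$ all $2k$ passages can be composed. Their composition is the first return map, and it converges to $V_\l$.

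Finally, $c_0=c_{2k}=1$, $R_0=R_{2k}=1$ and $s_0=o(\eta)$. Hence on $\Sigma_0$ the coordinate $\zeta$ differs from $\mathcal H/\eta$ by $o(1)$, which gives \eqref{conv}.
\end{proof}

\subsection{Lowering the degree}\label{sec:shear}
We use the shear from \cite{Lu}.

\begin{Lem}\label{shear}
Suppose that a pencil of Li\'enard systems of degree less than $m^2$ has an $N$-alternating return map on a vertical test segment. Then so does some pencil of planar vector fields of degree $3m$.
\end{Lem}

\begin{proof}
For a polynomial $h(x)$ of degree less than $m^2$, let $h^\sharp(x,w)$ be obtained by replacing each monomial $x^{mi+j}$, $0\le i,j<m$, by $w^ix^j$. This operation is linear, $\deg h^\sharp\le2m-2$, and $h^\sharp(x,x^m)=h(x)$.

Let $f_\l,g_\l$ be the coefficients of the given pencil. For $\e>0$ put $w=x^m+\e y$, and consider the pencil
\[
\dot x=y,\qquad\dot y=-g_\l^\sharp(x,w)-f_\l^\sharp(x,w)\,y .
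\]
As $\e\to0$, it converges to the given one with all derivatives, uniformly on compact sets of $(x,y,\l)$. For small $\e$ its return map on the same segment is therefore defined and $N$-alternating.

The map $(x,y)\mapsto(x,w)$ is a polynomial automorphism that takes vertical segments to vertical segments. In the new coordinates $y=(w-x^m)/\e$ has degree $m$, and
\[
\dot x=y,\qquad\dot w=mx^{m-1}y-\e\bigl(g_\l^\sharp+f_\l^\sharp\,y\bigr).
\]
This is a pencil of degree at most $3m-2$.
\end{proof}

\subsection{Demonstration of Theorems~\ref{main} and~\ref{thm:lienard}}
Put $\ell=(q+2)2^q+2$ and $k=\ell+1$. The family \eqref{family} then has degree $2k+1=n_q$, and $\deg T=(n_q+1)/2$.

Given a neighborhood $\mathcal U$ of the conservative equation, take $\theta$ from Lemma~\ref{realize}. For this $\theta$, Lemma~\ref{word} supplies an $N_q$-alternating word of length $\ell$. By \eqref{conv}, for small $\eta$ the return map of the corresponding pencil is $N_q$-alternating on the vertical segment $\sigma=\eta J\subset\Sigma_0$.

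In particular $\sigma$ is a test segment. As noted after Definition~\ref{alt}, the set \eqref{E} has at least $N_q/2$ connected components. Since $\log_2n_q=q+O(\log q)$, this proves Theorem~\ref{thm:lienard}.

If $m^2>n_q$, Lemma~\ref{shear} turns this pencil into one of degree $3m$, and so $\cB(3m)\ge N_q/2$. For large $n$, take $m=\lfloor n/3\rfloor$ and the largest $q$ with $n_q<m^2$. Then $q=2\log_2n-O(\log\log n)$, and
\[
\log_2\cB(n)\ge\tfrac12q(q+1)-1=(2-o(1))(\log_2n)^2 .
\]
This is \eqref{mainbd}, and Theorem~\ref{main} is proved.\qed

\begin{thebibliography}{99}

\bibitem{BN} G. Binyamini and D. Novikov, \emph{Tameness in geometry and arithmetic: beyond o-minimality}, Proc. ICM 2022, Vol. 3, EMS Press, 2023, 1440--1461.

\bibitem{BNY} G. Binyamini, D. Novikov and S. Yakovenko, \emph{On the number of zeros of Abelian integrals}, Invent. Math. \textbf{181} (2010), 227--289.

\bibitem{BY} G. Binyamini and S. Yakovenko, \emph{Polynomial bounds for oscillation of solutions of Fuchsian systems}, arXiv:0808.2950.

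\bibitem{BGS} C. Buzzi, A. Gasull and P. Santana, \emph{On the cyclicity of hyperbolic polycycles}, arXiv:2407.20721.

\bibitem{Ca} P. J. Carstensen, \emph{The complexity of some problems in parametric linear and combinatorial programming}, PhD thesis, University of Michigan, 1983.

\bibitem{DR} F. Dumortier and R. Roussarie, \emph{Multi-layer canard cycles and translated power functions}, J. Differential Equations \textbf{244} (2008), 1329--1358.

\bibitem{GR} K. Gajjar and J. Radhakrishnan, \emph{Parametric shortest paths in planar graphs}, arXiv:1811.05115.

\bibitem{LQS} J. Liu, C. Qin and X. Sun, \emph{A power lower bound for the Hilbert numbers of planar polynomial vector fields}, arXiv:2611.37789.

\bibitem{Lu} E. Lundberg, \emph{A quartic lower bound for the Hilbert number}, arXiv:2612.01169.

\bibitem{MS} K. Mulmuley and P. Shah, \emph{A lower bound for the shortest path problem}, J. Comput. System Sci. \textbf{63} (2001), 253--267.

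\bibitem{OAI} OpenAI, \emph{Uniform bounds for planar polynomial limit cycles}, preprint, 2026, github.com/openai/math.

\bibitem{Sm} S. Smale, \emph{Mathematical problems for the next century}, Math. Intelligencer \textbf{20} (1998), no. 2, 7--15.

\end{thebibliography}

\end{document}
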